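\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{question}{Question}[section]
\newcommand{\clique}{\textsf{Congested-Clique}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\eps}{\varepsilon}

\title{Weight-Adaptive All-Pairs Approximate\\ Shortest Paths in Congested Clique}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic \clique{} algorithm for All-Pairs Shortest Paths (APSP) in weighted undirected graphs. For any constant $\eps>0$, it computes a $2$-approximation on graphs with at most $n^{2-\eps}$ edges, and a $3$-approximation on all graphs. It runs in $O(1)$ rounds whenever all but $O(1)$ of the weight scales $[2^i,2^{i+1})$ contain at most $n\cdot 2^{\log^{1-\eps}n}$ edges. In particular, this covers arbitrary polynomial weights on graphs of average degree up to $2^{\log^{1-\eps}n}$, and arbitrary graphs with $O(1)$ distinct weights. The algorithm never needs more than $O(\log\log\log n)$ rounds.

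The previous fastest constant approximations, due to Bui, Chandra, Chang, Dory, and Leitersdorf (PODC 2024) and to Cho, Dory, Maus, and de Vos (2026), take $O(\log\log\log n)$ rounds also on these classes. The factor in the former is $7^4+\eps$.

Our main tool covers the short paths of a graph that is too large for one node by a small family of subgraphs that each fit in one node. It allows us to skip any number of sparse weight scales in $O(1)$ rounds.
\end{abstract}

\section{Introduction}

In the \clique{} model, $n$ nodes communicate in synchronous rounds, and each pair of nodes may exchange $O(\log n)$ bits per round. The input is a weighted undirected graph $G=(V,E)$ on these nodes, with $m$ edges, and each node is given its own edges. The \emph{All-Pairs Shortest Paths (APSP)} problem asks each node to output its distance to every other node. We study how many rounds are needed to approximate these distances within a constant factor.

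\subsection{Prior Work}

The known exact algorithms use matrix multiplication and take polynomially many rounds~\cite{CKK}. An approximation factor below $2$ would yield an equally fast algorithm for Boolean matrix multiplication~\cite{DHZ,KS}. Censor-Hillel, Dory, Korhonen, and Leitersdorf~\cite{CDKL} obtained a $(3+\eps)$-approximation in $O(\log^2 n)$ rounds. For unweighted graphs, Dory and Parter~\cite{DP} obtained a $(2+\eps)$-approximation in $\operatorname{poly}(\log\log n)$ rounds. Spanners give an $O(\log n)$-approximation in $O(1)$ rounds~\cite{DFKL,CZ}.

The closest work to ours is that of Bui, Chandra, Chang, Dory, and Leitersdorf~\cite{BCCDL}. They gave a randomized $(7^4+\eps)$-approximation in $O(\log\log\log n)$ rounds, and an $O(\log^\eps n)$-approximation in $O(1)$ rounds. Cho, Dory, Maus, and de Vos~\cite{CDMV} derandomized the first result with a larger constant factor. Chang and Quek~\cite{CQ} adapted its techniques to massively parallel computation. The following two questions are raised in~\cite{BCCDL}.

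\begin{question}\label{q:rounds}
Is a constant number of rounds enough for a constant approximation?
\end{question}

\begin{question}\label{q:factor}
Can the factor be lowered to $2$ or $3$ without increasing the round complexity asymptotically?
\end{question}

\subsection{Our Contribution}

We answer Question~\ref{q:factor} affirmatively. We answer Question~\ref{q:rounds} affirmatively for all weighted graphs that avoid one specific pattern of weights.

\emph{Scale $i$} consists of the edges with weight in $[2^i,2^{i+1})$, and $m_i$ denotes their number. For an integer $L$, call an integer $j\in[1,\log\log n]$ \emph{dense for $L$} if
\[
m_{L-j}>n^{1+4^{-j}}.
\]
A \emph{ladder} is a sequence $j_1,\dots,j_t$ of indices that are dense for the same $L$ and satisfy $j_{s+1}\ge 2j_s$. Let $\tau(G)$ be one plus the maximum length of a ladder.

\begin{theorem}[APSP approximation]\label{thm:main}
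For any constant $\eps>0$, a deterministic $O(\tau(G))$-round algorithm computes estimates $\delta(u,v)\ge d(u,v)$ for all pairs, with the following guarantees.
\begin{itemize}
\item If $m\le n^{2-\eps}$, then $\delta(u,v)\le 2d(u,v)$.
\item In general, $\delta(u,v)\le\max\{2d(u,v),\,d(u,v)+2w\}\le 3d(u,v)$, where $w$ is the largest edge weight on a shortest $u$-$v$ path.
\end{itemize}
It also computes $(1+\eps)$-approximate distances from any $O(\sqrt n)$ given sources.
\end{theorem}

\begin{corollary}[Round complexity]\label{cor:rounds}
Let $W$ be the ratio of the largest to the smallest weight. Let $\sigma$ be the number of scales with more than $n\cdot2^{\log^{1-\eps}n}$ edges. The algorithm of Theorem~\ref{thm:main} takes
\[
O\bigl(\min\{1+\sigma,\ \log\log(4W),\ \log\log\log n\}\bigr)\quad\text{rounds.}
\]
\end{corollary}

\begin{corollary}[Constant rounds]\label{cor:const}
A $2$-approximation of APSP can be computed in $O(1)$ rounds
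\begin{enumerate}
\item on every graph with at most $n\cdot2^{\log^{1-\eps}n}$ edges and arbitrary polynomial weights;
\item with high probability over the weights, on every graph whose weights are independent and uniform in $\{1,\dots,U\}$, where $n\le U\le n^{O(1)}$.
\end{enumerate}
\end{corollary}

We do not settle Question~\ref{q:rounds} in full: on graphs with the longest ladders, our bound is still $O(\log\log\log n)$. We also use the fact that the model does not restrict local computation, since one step in Section~\ref{sec:cover} is an exhaustive search.

\section{Preliminaries}

A \emph{word} has $O(\log n)$ bits, logarithms are binary, and $n$ is sufficiently large. Weights are polynomially bounded positive integers. All algorithms are deterministic. The numbers $m_i$ can be made known to all nodes in $O(1)$ rounds.

\subsection{Graph Terminology}

We write $d=d_G$ and $B(v,r)=\{u:d(v,u)\le r\}$, adding a subscript for other graphs. The \emph{$b$-hop distance} is the minimum length of a path with at most $b$ edges. The \emph{$\kappa$ lightest edges} of a node are chosen with ties broken by identifier, and are all its edges if it has fewer than $\kappa$. A weighted pair $\{x,y\}$ is \emph{sound} if its weight is at least $d(x,y)$.

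Fix $k=\lceil n^\gamma\rceil$, for a small constant $\gamma$ chosen below, and let
\[
\rad(v)=\min\{r:|B(v,r)|>k\}.
\]
Note that $|\rad(u)-\rad(v)|\le d(u,v)$.

\paragraph{Explorations.} In an \emph{exploration}, each node $v$ knows a number $\lambda(v)\in(0,\rad(v)]$, all nodes at distance less than $\lambda(v)$ from it, and its exact distances to them. There are at most $k$ such nodes. We call these pairs, weighted by their distances, \emph{ball edges}.

An exploration is an \emph{$(L,j)$-exploration} if, for $\ell=2^L$ and $R=2^{L-j}$,
\[
|B(v,\ell+2R)|\le k\quad\Longrightarrow\quad\lambda(v)>R .
\]
For such an exploration and any $r\ge 2R$, the triangle inequality gives
\begin{equation}\label{eq:good}
|B(u,\ell+2r)|\le k\ \text{ and }\ x\in B(u,r)\quad\Longrightarrow\quad |B(x,\ell+r)|\le k\ \text{ and }\ \lambda(x)>R .
\end{equation}

\paragraph{Cutting paths.} A path of length at most $r$ can be cut into at most $2r/R+1$ \emph{$R$-pieces}, each of which has length at most $R$ or is a single edge. To do so, repeatedly remove the longest prefix of this kind. Any two consecutive pieces then have total length more than $R$.

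Given radii $\lambda(\cdot)$ and a shortest path from $x_0$, let $x_{i+1}$ be the first node after $x_i$ with $d(x_i,x_{i+1})\ge\lambda(x_i)$, as long as one exists. The subpaths from $x_i$ to $x_{i+1}$ are the \emph{$\lambda$-segments}. Each can be traversed at its exact length by at most one ball edge followed by one edge of the path. The part after the last segment needs at most one ball edge.

\subsection{Useful Tools}

The \emph{density} of an $n\times n$ matrix is its number of finite entries divided by $n$, rounded up. We write $\star$ for the min-plus product. Node $v$ holds row $v$, so a transposition takes one round.

\begin{lemma}\label{lem:tools}
Each of the following takes $O(1)$ rounds.
\begin{enumerate}
\item[(a)] \cite{Lenzen} Delivering messages when each node sends and receives $O(n)$ words.
\item[(b)] \cite[Theorem 1.2]{CDMV} Computing an $O(\log n)$-spanner with $O(n)$ edges, which can then be broadcast.
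\item[(c)] \cite[Theorem 8]{CDKL} Computing $S\star T$, given upper bounds on the densities of $S$, $T$, and $S\star T$ whose product is $O(n^2)$.
\item[(d)] \cite[Lemma 5.2]{BCCDL} For $\kappa\in O(\sqrt n)$ and a constant power of two $b$, letting each node learn its $\kappa$ nearest nodes in $b$-hop distance, with these distances.
\end{enumerate}
\end{lemma}

We also use that every weighted graph on $N$ nodes has a $(2s-1)$-spanner with $O(N^{1+1/s})$ edges~\cite{ADD}. We assume that $G$ is connected. Otherwise, we find the components using (b) and link them by a tree of edges in a new, higher scale. This changes neither $\tau(G)$ nor any finite distance.

\paragraph{Thin procedures.} A \emph{thin step} involves the $n$ nodes and $k^{O(1)}$ virtual \emph{helpers}. Each node sends and receives $k^{O(1)}$ words, and each helper sends and receives $O(n)$ words. A \emph{thin procedure} consists of $O(1)$ thin steps.

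The exponents hidden in $k^{O(1)}$ are absolute constants, while other constants may depend on $\gamma$. We fix $\gamma$ so that all these powers of $k$ are at most $\sqrt n$. Distinct nodes can then simulate the helpers. By Lemma~\ref{lem:tools}(a), polylogarithmically many thin procedures run together in $O(1)$ rounds. We use two primitives.

\begin{itemize}
\item \emph{Lookup.} Each node stores a row of $p$ words and requests $q$ rows. Helper $(i,j)$ receives the $i$th word of every row and the $j$th request of every node, and answers these requests. This is thin for $p,q\le k^{O(1)}$, and it takes $O(1)$ rounds whenever $pq\in O(n)$.
\item \emph{Splitting.} Records held by the nodes, $k^{O(1)}$ words per node, can be numbered consecutively by a helper that computes prefix sums. They can then be divided into blocks of a prescribed size. A helper can also spread $O(n)$ words evenly over the nodes.
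\end{itemize}

The next lemma is a variant of the hitting set construction of~\cite{CDMV} that also controls the pairs inside the set.

\begin{lemma}[Hitting sets]\label{lem:hit}
Fix a constant $\theta\in(0,1/4]$, and let $1\le D\le n$. Suppose some nodes $v$ hold sets $S_v\ni v$ with $|S_v|\ge D$. Let $\Pi$ be a graph on $V$ of maximum degree at most $D^{3/2}$, in which each node knows its neighbors. A thin procedure selects a set $A$ of size $O(n/D^{1-\theta})$ that meets every $S_v$ and spans $O(n)$ edges of $\Pi$.
\end{lemma}

\begin{proof}
Let $c\ge3/\theta$ be an even constant, and let $p\in[D^{\theta-1},2D^{\theta-1})$ be a power of two. Sample the nodes $c$-wise independently with probability $p$, using an $O(\log n)$-bit seed. Node $v$ \emph{fails} if it holds a set with no sampled node. The expected number of sampled nodes in $S_v$ is at least $D^\theta$. By the moment bound of~\cite{BR}, $v$ fails with probability $O(D^{-\theta c/2})\subseteq O(D^{-3/2})$. Let $A$ consist of the sampled and the failed nodes.

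Charge $v$ an amount $\lceil D^{3/2}\rceil$ if it fails. If $v$ is sampled, charge it $\lceil D^{1-\theta}\rceil$ plus its number of sampled $\Pi$-neighbors. The expected charge is $O(1)$, because $D^{3/2}p^2\le4$. Any seed with total charge $O(n)$ gives both bounds.

We find such a seed by conditional expectations, as in~\cite{CPS}, fixing $\lfloor\log k\rfloor$ bits at a time. For each extension of the current prefix, one helper sums the conditional expected charges, which the nodes compute locally. The best extension is then announced.
\end{proof}

Unless stated otherwise, $\theta=0.01$ and $\Pi$ is empty. The next lemma abstracts the argument of~\cite[Section 4]{BCCDL}.

\begin{lemma}[From candidates to distances]\label{lem:exact}
Suppose $v$ knows a set $S\ni v$ with $|S|\le\kappa<n$, and the $\kappa$ lightest edges of every node of $S$. Then $v$ can compute $\lambda=d(v,V\setminus S)$ and its exact distance to every node closer than $\lambda$.
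\end{lemma}

\begin{proof}
Let $d'\ge d$ denote distance using the known edges. Take a shortest path from $v$ to a node $z$ with $d(v,z)\le\lambda$. Suppose it has an unknown edge, and let $(x,y)$ be the first one. Then $x\in S$, and $x$ supplied $\kappa$ edges no heavier than $(x,y)$. One of them leads to a node $y'\notin S$, so
\[
\lambda\le d'(v,y')\le d(v,y)\le d(v,z).
\]
This is impossible if $d(v,z)<\lambda$. Taking $z$ to be a nearest node outside $S$ shows that $d'(v,V\setminus S)=\lambda$, whether or not the path has an unknown edge.
\end{proof}

A \emph{tile} is a set of sound edges. Each of its edges is held by some node that knows the index of the tile, and each node holds $k^{O(1)}$ tile edges in total. Trying all combinations of tiles is the bin-splitting idea of~\cite{CZ} and~\cite[Section 5]{BCCDL}.

\begin{lemma}[Combining tiles]\label{lem:combine}
Let $q\le\log n$. Let $\mathcal T_1,\dots,\mathcal T_q$ be nonempty families of tiles with $O(n/q)$ edges each, such that $\prod_i|\mathcal T_i|\le k^{O(1)}$. A \emph{combination} is the union of one tile from each family. Given $r\le\ell$, a thin procedure computes an exploration in which $\lambda(u)>r$ for every $u$ such that
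\begin{itemize}
\item $|B(u,\ell)|\le k$, and
\item each $v\in B(u,r)$ is within distance $\ell$ of $u$ in some combination.
\end{itemize}
\end{lemma}

\begin{proof}
Send each combination to $k$ helpers, each responsible for at most $\lceil n/k\rceil$ nodes. For each of its nodes $u$, a helper computes the radius-$\ell$ ball around $u$ in the combination, and sends it to $u$ if it has at most $k$ nodes. Node $u$ lets $S$ be the union of $\{u\}$ and the received sets, and resets $S$ to $\{u\}$ if $|S|>k$. It then applies Lemma~\ref{lem:exact} with $\kappa=k$. For $u$ as in the statement, soundness gives $B(u,r)\subseteq S\subseteq B(u,\ell)$.
\end{proof}

\section{Technical Overview}

The main task is for each node $v$ to explore its neighborhood up to radius $\Omega(\rad(v))$. For each $L$ in parallel, we maintain an $(L,j)$-exploration and decrease $j$ from about $\log\log n$ to a sufficiently large constant $j_0$, which depends only on $\gamma$.

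\subsection{Building Blocks}

\paragraph{Shrinking (Section~\ref{sec:shrink}).} Our first step is a thin counterpart of the approximation factor reduction of~\cite{BCCDL}. By itself it would need $\Theta(\log\log\log n)$ iterations.

\begin{lemma}[Shrinking]\label{lem:shrink}
If $j_0\le j\le2\log\log n$, a thin procedure turns an $(L,j)$-exploration into an $(L,j-\lfloor j/5\rfloor)$-exploration.
\end{lemma}

\paragraph{Jumping (Sections~\ref{sec:emulator} to~\ref{sec:jump}).} Our main new step can decrease $j$ by an unbounded factor.

\begin{lemma}[Jumping]\label{lem:jump}
Let $j_0\le j'<j\le0.1\log\log n$, and suppose no index in $[j',7j]$ is dense for $L$. A thin procedure turns an $(L,j)$-exploration into an $(L,j')$-exploration.
\end{lemma}

To see the idea, put $a=2^j$. A path that we want to find consists of at most $a$ short pieces, and the endpoints of each piece already know their distance. Lemma~\ref{lem:combine} lets us try $k^{O(1/a)}$ tiles for each piece. It therefore suffices to find that many tiles such that every piece is approximated within a single tile.

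We first construct a graph $F$ with $nk^{O(1/a)}$ edges that approximates all pieces. Very light edges can be sparsified however numerous they are, and the other edges are few by assumption. Splitting $F$ arbitrarily would scatter each piece over many tiles. A sparse neighborhood cover would keep the pieces intact, but its clusters are larger than the balls we know.

We get around this by learning the cover from a sample of pieces. Where balls have about $D$ nodes, we describe the tiles through a hitting set of size about $n/D$. The description is so short that a cover which works for a suitable sample works for all but a $D^{-\Omega(1)}$ fraction of the pieces. There are only $O(nD)$ pieces, so $O(1)$ repetitions suffice.

\subsection{APSP Approximation in $O(\tau(G))$ Rounds}

We shrink when $j$ is within a constant factor of a dense index, and we jump otherwise. This gives the following lemma, proved in Section~\ref{sec:jump}.

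\begin{lemma}[Exploring up to a constant factor]\label{lem:explore}
There is an integer constant $c$ such that an exploration with $\lambda(v)\ge\rad(v)/c$ for all $v$ can be computed in $O(\tau(G))$ rounds.
\end{lemma}

Section~\ref{sec:apsp} derives Theorem~\ref{thm:main} from this exploration in $O(1)$ further rounds.

\section{Shrinking}\label{sec:shrink}

We prove Lemma~\ref{lem:shrink}. The spanner construction below follows the contraction approach of~\cite{DFKL}. Set
\[
\ell=2^L,\quad R=2^{L-j},\quad g=\lfloor j/5\rfloor,\quad r=2^gR,\quad h=3\cdot2^g,\quad M=\lceil k^{1/h}\rceil .
\]
Since $h\le\sqrt{\log n}$, the number $M$ exceeds any fixed power of $\log n$, and $M^h\le k^2$.

\subsection{Algorithm Description}

A node $x$ with $\lambda(x)>R$ \emph{proposes} the other nodes of $B(x,R)$ and its neighbors along edges of weight at most $r$, provided that these are at most $k$ nodes in total. Other nodes propose nothing. Let $\Gamma$ be the graph of mutual proposals. Its edges are sound when given weight $r$.

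An edge of $\Gamma$ has \emph{class} $D$, a power of two, if the smaller degree of its endpoints lies in $[D,2D)$. There are at most $2nD$ edges of class $D$. For $D\le M^{20}$, we split them into tiles of at most $\lceil n/h\rceil$ edges. For each larger $D$, we do the following in parallel.

\begin{enumerate}
\item Find a set $A$ of size $O(nD^{-0.99})$ that meets the closed $\Gamma$-neighborhood of each node $x$ of degree at least $D$. Let $p(x)\in A$ lie in this neighborhood. Split the edges $\{x,p(x)\}$, with weight $r$, into tiles of at most $\lceil n/h\rceil$ edges.
\item Replace each edge $\{x,y\}$ of class $D$ by $\{p(x),p(y)\}$, with weight $3r$.
\item Send these edges to helpers in blocks of $n$. Each helper keeps a $(2s-1)$-spanner of its block, where $s=\lceil h/\gamma\rceil$. Repeat this once on the kept edges. The surviving edges form one tile.
\end{enumerate}
Finally, apply Lemma~\ref{lem:combine} to $3h$ copies of the family of all tiles, including an empty one.

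\subsection{Complexity and Correctness}

Each spanner has $O(|A|M)\le nD^{-0.9}$ edges. So at most $2nD^{0.1}$ edges survive the first pass, and at most $3nD^{-0.8}\le n/h$ survive the second. There are at most $M^{21}$ tiles and hence $k^{O(1)}$ combinations. The procedure is thin.

The endpoints of any edge of $\Gamma$ are at distance $O(h^2r)$ in a union of three tiles. Now let $|B(u,\ell+2r)|\le k$ and $v\in B(u,r)$. A shortest $u$-$v$ path has at most $2r/R+1\le h$ $R$-pieces. By~\eqref{eq:good}, the endpoints of each piece propose each other. So some combination contains a $u$-$v$ path of length $O(h^3r)=O(2^{4j/5}R)$, which is at most $\ell$ when $j\ge j_0$. Lemma~\ref{lem:combine} gives $\lambda(u)>r$. \qed

\section{Sparse Emulators for Short Paths}\label{sec:emulator}

This section and the next share the following setting. The integer $a\le\log^{0.1}n$ is at least a sufficiently large constant, and
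\[
M=\lceil k^{1/a}\rceil,\qquad \rho=R/128,\qquad \omega=R/a^6 .
\]
Again $M$ exceeds any fixed power of $\log n$, and $M^a\le k^2$. We are given a subgraph $H$ of $G$ such that:
\begin{description}
\item[(H1)] Every ball $B_H(v,R)$ has at most $k$ nodes. Node $v$ knows it, its $H$-distances to its members, and its own $H$-edges of weight at most $R$.
\item[(H2)] At most $nM\log n$ edges of $H$ have weight in $(\omega,\rho]$.
\end{description}
In these two sections, distances and balls refer to $H$.

\begin{lemma}[Emulator]\label{lem:emulator}
A thin procedure constructs a graph $F$ with at most $nM^2$ edges. Each edge joins two nodes at distance at most $\rho$, is weighted by that distance, and is known to both endpoints. Any two nodes at distance at most $\rho$ are joined in $F$ by a path of length at most $15\rho$ with at most $\log n$ nodes.
\end{lemma}

The construction is in the style of Thorup and Zwick~\cite{TZ}, with a constant-stretch analysis as in~\cite{BLP,EGN}. Its levels are independent of each other, so we can build them simultaneously.

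\subsection{Algorithm Description}

Let $I$ be the least integer with $1.5^{I+1}>a$. For $0\le i\le I+1$, define
\[
r_i=2\omega\cdot8^i,\qquad D_i=M^{1.5^i},\qquad T_i=\{v:|B(v,r_i)|\ge D_i\}.
\]
We have $r_{I+1}\le16\omega a^{5.13}\le\rho$. Also $D_{I+1}>k$, so $T_{I+1}$ is empty.

For $i\le I$, let $\Pi_i$ join two nodes if they are at distance at most $4r_i$ and both have fewer than $D_{i+1}=D_i^{3/2}$ nodes within distance $4r_i$. By Lemma~\ref{lem:hit}, find a set $A_i$ that meets $B(v,r_i)$ for all $v\in T_i$ and spans $O(n)$ edges of $\Pi_i$. If $T_i$ is empty, take $A_i=\emptyset$. The graph $F$ consists of:
\begin{enumerate}
\item the edges of $H$ with weight in $(\omega,\rho]$;
\item the pairs $\{x,y\}$ with $x\notin T_0$ and $y\in B(x,r_0)$;
\item for each $i\le I$ and each $x$ within distance $2r_i$ of $A_i$, the pair $\{x,p_i(x)\}$, where $p_i(x)$ is a nearest node of $A_i$;
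\item for each $i\le I$, the edges of $\Pi_i$ inside $A_i$.
\end{enumerate}
Apart from the hitting sets, only lookups within known balls are needed. The number of edges is at most $nM\log n+nM+O(nI)\le nM^2$.

\subsection{Correctness}

\begin{claim}\label{clm:reach}
Each node $z$ has a radius $b(z)\in\{r_0,\dots,r_I\}$ such that every $z'\in B(z,b(z))$ is joined to $z$ in $F$ by at most three edges of total length at most $7b(z)$.
\end{claim}

\begin{proof}
If $z\notin T_0$, take $b(z)=r_0$. Otherwise choose $i$ with $z\in T_i\setminus T_{i+1}$, and take $b(z)=r_i$. Then $d(z,p_i(z))\le r_i$ and $d(z',p_i(z'))\le2r_i$, so the two pivots are within distance $4r_i$. Their balls of radius $4r_i$ lie in $B(z,7r_i)$, which has fewer than $D_{i+1}$ nodes. Hence the pivots are equal or adjacent in $F$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:emulator}]
Follow a shortest path of length at most $\rho$. From the current node $z$, use Claim~\ref{clm:reach} to move to the last node $z'$ of the path within distance $b(z)$. If $z'$ is the end, this last move costs at most $7r_I\le\rho$. Otherwise let $e$ be the next edge.
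\begin{itemize}
\item If $w(e)\le\omega$, we have advanced by more than $b(z)-\omega\ge b(z)/2$.
\item If $w(e)>\omega$, then $e\in F$ and we traverse it too. We have then advanced by at least $\max\{b(z),w(e)\}$.
\end{itemize}
In both cases the move uses at most four edges, advances by at least $\omega$, and costs at most $14$ times its advance. The total length is at most $15\rho$. The number of nodes is at most $4\rho/\omega+4\le a^6\le\log n$.
\end{proof}

\section{Covering Short Paths by Tiles}\label{sec:cover}

\begin{lemma}[Covering]\label{lem:cover}
A thin procedure constructs at most $M^{101}$ tiles with $O(n/a)$ edges each, with the following property. If $d(x,y)\le\rho$ and $|B(x,aR)|\le k$, then $x$ and $y$ are at distance at most $15\rho$ in a single tile.
\end{lemma}

We alternate between solving the problem on a sample and discarding the constraints that the solution satisfies. This is the filtering paradigm of~\cite{LMSV}, which was applied to shortest paths in~\cite{AHS}.

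\subsection{Algorithm Description}

Compute $F$ by Lemma~\ref{lem:emulator}. An \emph{item} is an ordered pair $(x,y)$ with $y\in B(x,\rho)\setminus\{x\}$, and it is held by $x$. Its \emph{class} is the power of two $D$ with $D\le|B(x,\rho)|<2D$. Class $D$ has at most $2nD$ items.

Items of classes $D\le M^{100}$ are \emph{stored directly}: each becomes an edge of weight $\rho$, and these edges are split into tiles of size at most $\lceil n/a\rceil$. The other classes are treated in parallel. Fix one such class $D>M^{100}$.

\paragraph{Centers and traces.} Find a set $A$ of $O(nD^{-0.99})$ \emph{centers} that meets $B(x,\rho)$ for every item $(x,y)$ of the class. For each node $z$ within distance $16\rho$ of $A$, let $p(z)$ be a nearest center.

For each item $(x,y)$, node $x$ looks up the edges of $F$ in its ball and chooses an $x$-$y$ path as in Lemma~\ref{lem:emulator}. Every node $z$ of this path is within $15\rho$ of $x$, so $p(z)$ is defined. The set of these centers $p(z)$ is the \emph{trace} of the item. It has at most $\log n$ elements and lies in $B(x,31\rho)$.

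The \emph{volume} of a center $s$ is the sum of the $F$-degrees of the nodes $z$ with $p(z)=s$. By (H1), each volume is at most $k^2$. The volumes sum to at most $2nM^2$.

\paragraph{Plans.} A \emph{plan} is a tuple $(Z,U_1,\dots,U_{M^4})$ of subsets of $A$. It \emph{settles} a trace if the trace meets $Z$ or is contained in some $U_i$. It is \emph{valid} if
\begin{itemize}
\item each $U_i$ has total volume at most $2n/a$, and
\item each $s\in Z$ satisfies $|B(s,124a\rho)|>k$.
\end{itemize}
The number of plans is $2^{(M^4+1)|A|}\le2^{nD^{-0.9}}$.

All items of the class are initially \emph{active}. Repeat the following ten times.
\begin{enumerate}
\item Deliver a sample of the active traces to one helper, as in Claim~\ref{clm:sample}. Send it the volumes as well.
\item The helper computes a valid plan that settles the whole sample, as in Claim~\ref{clm:plan}. It sends each center its $M^4+1$ membership bits, at most $n$ bits in total.
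\item For each $i$, create a tile from the edges $\{z,z'\}$ of $F$ with $p(z),p(z')\in U_i$. Deactivate the items whose traces are settled. Both tasks need only lookups.
\end{enumerate}
The items that remain active are stored directly.

\subsection{Complexity}

The sample is found by the merge-and-reduce method for $\eps$-approximations~\cite{Mat}.

\begin{claim}\label{clm:sample}
A thin procedure delivers to one helper a set of active traces with the following property. Any plan that settles all of them leaves at most a $3D^{-0.1}$ fraction of the active items unsettled.
\end{claim}

\begin{proof}
Let $\eta=D^{-0.1}$ and $N=\lceil nD^{-0.7}\rceil$. For any distribution on traces, there is a list of $N$ traces from its support that estimates the probability of being settled within $\eta$, simultaneously for all plans. Indeed, by Hoeffding's inequality, $N$ independent samples fail to do so with probability at most
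\[
2^{nD^{-0.9}}\cdot2e^{-2\eta^2N}\le 2(2/e^2)^{nD^{-0.9}}<1 .
\]
A helper that knows $A$ and the distribution finds such a list by exhaustive search. The list takes at most $n/\sqrt D$ words.

Split the active traces, with multiplicity, into at most $D^{3/2}$ blocks of $O(n)$ words. Give the blocks to the leaves of a tree of helpers with fan-in at most $\lceil\sqrt D\rceil$ and depth three. A leaf considers the uniform distribution on its block. An inner helper considers the mixture of its children's lists, weighted by the numbers of items below them. Each helper other than the root sends its parent a list as above, together with its number of items.

Every helper receives $O(n)$ words. For every plan, the mixture at the root has error at most $3\eta$. The traces received by the root form the required sample.
\end{proof}

The plan is found by the ball-growing argument of Awerbuch and Peleg~\cite{AP}.

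\begin{claim}\label{clm:plan}
Given any set of traces and the volumes, one can compute a valid plan that settles all these traces.
\end{claim}

\begin{proof}
Let $J$ be the unweighted graph on $A$ in which two centers are adjacent if they share one of the given traces. Adjacent centers are within distance $62\rho$ in $H$. Hence the set $Z=\{s:|B_J(s,2a)|>k\}$ satisfies the validity condition.

We \emph{serve} the centers outside $Z$ in passes. At the start of a pass, let $X$ be the set of those not yet served. While $X$ is nonempty, pick $s\in X$ and an integer $0\le i<a$ with
\[
|X\cap B_J(s,2i+2)|\le M\,|X\cap B_J(s,2i)| .
\]
Such an $i$ exists, since otherwise $|B_J(s,2a)|>M^a\ge k$. Serve the centers of $Y=X\cap B_J(s,2i)$, form the \emph{cluster} $\bigcup_{y\in Y}B_J(y,1)$, and remove $B_J(s,2i+2)$ from $X$.

Each pass serves at least a $1/M$ fraction of the remaining centers, so there are at most $M\ln n+1$ passes. Within a pass, centers served by different clusters are at $J$-distance at least three, so the clusters are disjoint. Each cluster has at most $k$ centers, and thus volume at most $k^3\le n/a$.

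Greedily pack the clusters of each pass into sets of volume at most $2n/a$. All sets but the last have volume at least $n/a$, so a pass yields at most $2aM^2+1$ sets. Altogether there are at most $M^4$ sets, and we take them as the $U_i$. A given trace that avoids $Z$ is a clique of $J$, so it lies in the cluster that served any one of its members.
\end{proof}

\subsection{Correctness}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
After ten repetitions, at most $2nD(3D^{-0.1})^{10}\in O(n)$ items of class $D$ remain active. So each large class contributes $10M^4+O(a)$ tiles. The small classes together contribute $O(aM^{100})$ tiles. The total is at most $M^{101}$. By validity, a tile made from a set $U_i$ has at most $n/a$ edges.

Consider an item $(x,y)$ with $|B(x,aR)|\le k$. If it is stored directly, we are done. Otherwise a valid plan settled its trace. The trace cannot contain a center $s\in Z$, because
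\[
B(s,124a\rho)\subseteq B(x,128a\rho)=B(x,aR).
\]
So the trace lies in some $U_i$, and the corresponding tile contains the whole chosen path.
\end{proof}

\section{Fast Exploration}\label{sec:jump}

\subsection{Jumping}

\begin{proof}[Proof of Lemma~\ref{lem:jump}]
Set $\ell=2^L$, $a=2^j$, $R=\ell/a$, and $r=2^{L-j'}\ge2R$. In the notation of Section~\ref{sec:emulator}, $\rho=2^{L-j-7}$ and $\omega=2^{L-7j}$. We take $j_0$ so large that $2^{j_0}\ge1/\gamma$.

\paragraph{Step 1: Short pieces.} Obtain $H$ from $G$ by removing all edges at nodes $x$ with $\lambda(x)\le R$. A node $v$ with $\lambda(v)>R$ looks up, for each member of $B(v,R)$, its value of $\lambda$ and its $k$ lightest edges. Since $|B(v,R)|\le k$, these include every edge on a path of length at most $R$ from $v$. Thus (H1) holds.

The weights in $(\omega,\rho]$ belong to the scales $L-i$ with $j+7\le i\le7j$. None of these indices is dense, so each such scale has at most $n^{1+1/a^2}\le nM$ edges. Thus (H2) holds. Let $\mathcal T$ consist of the tiles from Lemma~\ref{lem:cover} and an empty tile.

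\paragraph{Step 2: Long edges.} For $j'\le i\le j+7$, take the edges of scale $L-i$ that are among the $k$ lightest at both endpoints. Split them into a nonempty family $\mathcal T^{(i)}$ of tiles with at most $\lceil n/a\rceil$ edges. Since $i$ is not dense, $|\mathcal T^{(i)}|\le2an^{4^{-i}}$.

\paragraph{Step 3: Combining.} Apply Lemma~\ref{lem:combine} to $a$ copies of $\mathcal T$ and $2^{i-j'}$ copies of each $\mathcal T^{(i)}$. We have
\[
\sum_i2^{i-j'}\le2^{j+8-j'}\le a
\qquad\text{and}\qquad
\sum_i4^{-i}2^{i-j'}\le2\cdot4^{-j'}\le\gamma .
\]
So there are at most $2a$ families, and at most $(M^{101}+1)^a(2a)^an^\gamma\le k^{O(1)}$ combinations.

\paragraph{Correctness.} Let $|B(u,\ell+2r)|\le k$, and let $P$ be a shortest path from $u$ of length at most $r$. By~\eqref{eq:good}, $P$ lies in $H$, and each of its nodes $x$ satisfies $|B_H(x,\ell)|\le|B(x,\ell)|\le k$. In particular, each edge of $P$ is among the $k$ lightest at both endpoints.

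Cut $P$ into at most $2r/\rho+1\le a$ $\rho$-pieces. A piece of length at most $\rho$ can be replaced by a path of length at most $15\rho$ in one tile of $\mathcal T$. Every other piece is an edge of some scale $L-i$ with $j'\le i\le j+7$, and $P$ has at most $2^{i-j'}$ edges of that scale. So one combination joins the ends of $P$ with length at most $15a\rho+r\le\ell$. Lemma~\ref{lem:combine} gives $\lambda(u)>r$.
\end{proof}

\subsection{The Schedule}

\begin{proof}[Proof of Lemma~\ref{lem:explore}]
Broadcast an $\alpha$-spanner with $\alpha\in O(\log n)$. We treat in parallel all $O(\log n)$ integers $L\ge-2$ for which $2^L$ is at most $n$ times the largest weight.

Each node takes its radius-$2^L$ ball in the spanner, or just itself if that ball has more than $k$ nodes, and applies Lemma~\ref{lem:exact}. This gives an $(L,j)$-exploration for $j=\lceil\log\alpha\rceil$, and hence for $j=\lfloor2\log\log n\rfloor$. Each shrinking step multiplies $j$ by at most $0.9$, so $O(1)$ steps give $j\le0.1\log\log n$. Then, while $j>j_0$:
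\begin{itemize}
\item If $[j-1,7j]$ contains an index that is dense for $L$, apply Lemma~\ref{lem:shrink}.
\item Otherwise, let $i$ be the largest dense index below $j$, or $0$ if there is none. Apply Lemma~\ref{lem:jump} with $j'=\max\{j_0,i+1\}$.
\end{itemize}

Every jump either ends the loop or is followed by a shrinking step. Charge each shrinking step to an integer $t$ such that $[2^t,2^{t+1})$ contains a dense index from $[j-1,7j]$. Then $2^t/7\le j\le2^{t+1}$, so each $t$ is charged $O(1)$ times. Choosing one dense index for each charged even $t$ gives a ladder, and the same holds for odd $t$. So the loop has $O(\tau(G))$ steps.

At the end $1\le j\le j_0$, so $|B(v,2^{L+1})|\le k$ implies $\lambda(v)>2^{L-j_0}$. Each node keeps its largest $\lambda(v)$ over all $L$. The value of $L$ with $2^{L+1}<\rad(v)\le2^{L+2}$ shows that $c=2^{j_0+2}$ works.
\end{proof}

\section{APSP Approximation}\label{sec:apsp}

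Fix the exploration from Lemma~\ref{lem:explore}. Every step in this section takes $O(1)$ rounds.

\subsection{Skeleton Graphs and Landmarks}

The next lemma uses a skeleton graph in the sense of~\cite[Section 6]{BCCDL}.

\begin{lemma}\label{lem:skeleton}
All nodes can learn a graph $K$ on $V$ with $O(n)$ sound edges such that $d_K(u,v)\le C_1(d(u,v)+\lambda(u))$ for all $u,v$, where $C_1$ is an integer constant.
\end{lemma}

\begin{proof}
\emph{Pivots.} Each node $u$ runs $4c+1$ Bellman--Ford iterations by lookups. It relaxes the ball edges and the $k$ lightest edges of the nodes discovered so far, and keeps only nodes of tentative distance at most $c\lambda(u)$. It stops, and becomes a \emph{root}, once it has discovered more than $k$ nodes.

We claim that a non-root $u$ discovers a node $x$ with $\lambda(x)\le\lambda(u)/2$. Suppose not, and follow the $\lambda$-segments of a shortest path from $u$ of length at most $c\lambda(u)$. The last edge of each segment is among the $k$ lightest edges of its tail, since otherwise $u$ would discover $k$ other neighbors of the tail and become a root. So, inductively, each segment is traversed in two iterations and has length more than $\lambda(u)/2$. There are fewer than $2c$ segments. Hence $u$ discovers all of $B(u,c\lambda(u))$, which has more than $k$ nodes, a contradiction.

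Find a set $A_0$ of size $O(n/k^{0.99})$ that meets the discovered set of every root. Each root points to a discovered node of $A_0$, and each non-root points to a node $x$ as in the claim. Broadcast the pointers, the root flags, and the values of $\lambda$. Follow the pointers from $u$ to the first root, and then take that root's pointer, arriving at a node $p(u)\in A_0$. Since $\lambda$ at least halves before each further pointer,
\[
d(u,p(u))\le\pi(u):=2c\lambda(u).
\]

\emph{Skeleton.} For each edge of $G$ and each ball edge $\{x,y\}$, of weight $w$, node $x$ forms the edge $\{p(x),p(y)\}$ of weight $\pi(x)+w+\pi(y)$. Any set of such edges has an $O(1/\gamma)$-spanner with at most $n^{1-\gamma/2}$ edges. Each node sparsifies its own edges. We then merge and sparsify along a tree of fan-in $\lceil n^{\gamma/2}\rceil$ and constant depth, and broadcast the resulting $O(1)$-spanner. Let $K$ be this spanner together with the edges $\{u,p(u)\}$ of weight $\pi(u)$.

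Consider a shortest $u$-$v$ path. A segment of length $s$ that starts at $x$ has $\rad(x)\le cs$. So all its nodes $z$ have $\pi(z)\le2c\rad(z)\in O(s)$, and its image in $K$ has length $O(s)$. Moreover, every node $z$ on the path has $\rad(z)\le c\lambda(u)+d(u,v)$. So the part after the last segment and the two pivot edges cost $O(\lambda(u)+d(u,v))$.
\end{proof}

Since $K$ is known to all nodes, they can compute a density net~\cite{CDG} of it without communication.

\begin{lemma}\label{lem:landmarks}
We can compute a set $A$ of at most $\sqrt n$ \emph{landmarks}, known to all nodes, and radii $\mu(u)>0$, with the following properties. At most $\lceil\sqrt n\rceil$ nodes are closer to $u$ than $\mu(u)$, and $u$ knows them with their exact distances. Also, $u$ knows a landmark $s(u)$ with $d(u,s(u))\le C\mu(u)$, where $C=4C_1$.
\end{lemma}

\begin{proof}
Let $S(u)$ be the $\lceil\sqrt n\rceil$ nearest nodes to $u$ in $K$, and let $t(u)$ be the largest $K$-distance from $u$ to one of them. Scan the nodes by increasing $t(u)$. Add $u$ to $A$ if $S(u)$ is disjoint from the sets of all previous landmarks. Then $|A|\le\sqrt n$, and every $u$ is within $K$-distance $2t(u)$ of a landmark.

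By a lookup and Lemma~\ref{lem:exact}, $u$ learns $\lambda'(u)=d(u,V\setminus S(u))$ and its distances to all closer nodes. Put $\mu(u)=\max\{\lambda(u),\lambda'(u)\}$. Nodes outside $S(u)$ have $K$-distance at least $t(u)$ from $u$, so $t(u)\le C_1(\lambda'(u)+\lambda(u))\le2C_1\mu(u)$.
\end{proof}

\subsection{Paths With Many Segments}

From now on, ball edges and segments refer to $\mu$. Assume without loss of generality that $\eps\le1/2$, and let $b\ge2C/\eps$ be a constant power of two. Let $X$ consist of $G$, the ball edges, and the edges $\{u,s(u)\}$ of weight $C\mu(u)$. Each of these edges is sent to both endpoints.

Let $A'\supseteq A$ be any set of $O(\sqrt n)$ nodes. We compute the $(2b+2)$-hop distances $f(s,v)$ in $X$ for $s\in A'$ and $v\in V$. This takes $O(1)$ products with densities $O(\sqrt n)$, $n$, and $O(\sqrt n)$. We broadcast the $O(n)$ values of $f$ on $A'\times A'$. Let $d_f$ be the distance function of the graph they define. Each node $v$ computes
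\[
\hat d(s,v)=\min_{s'\in A'}\bigl(d_f(s,s')+f(s',v)\bigr)\qquad\text{for all } s\in A'.
\]
One more product, with densities $O(\sqrt n)$, $O(\sqrt n)$, and $n$, gives
\[
\delta_1(u,v)=\min_{s\in A'}\bigl(\hat d(s,u)+\hat d(s,v)\bigr).
\]

\begin{lemma}\label{lem:many}
We have $d(s,v)\le\hat d(s,v)\le(1+\eps)d(s,v)$ for all $s\in A'$ and $v\in V$. If a shortest path from $u$ to $v$ has at least $b$ segments, then $\delta_1(u,v)\le(1+\eps)d(u,v)$.
\end{lemma}

\begin{proof}
Suppose a shortest $u$-$v$ path has $q\ge b$ segments, starting at $x_0,\dots,x_{q-1}$. Then $\sum_{i<q}\mu(x_i)\le d(u,v)$. So some residue class of indices modulo $b$ contributes at most $d(u,v)/b$ to this sum.

Traverse the path in $X$ with at most two edges per segment. At each $x_i$ in the chosen class, make a detour to $s(x_i)$ and back. The detours add at most $2Cd(u,v)/b\le\eps d(u,v)$. The resulting walk visits $A$, and its visits to $A$ divide it into parts of at most $2b+2$ edges. This proves the bound on $\delta_1$, and the bound on $\hat d$ for such paths.

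A path with fewer than $b$ segments can be traversed at its exact length with at most $2b$ edges of $X$. In that case $\hat d$ is exact.
\end{proof}

Including the given sources in $A'$ proves the last assertion of Theorem~\ref{thm:main}.

\subsection{Paths With Few Segments}

The remaining case analysis follows the pivot-based stretch-$2$ algorithms of~\cite{CoZ,BK,CDKL}.

\paragraph{Selected edges.} Let $\Delta=\lceil2n^{1-\eps/2}\rceil$. Each node \emph{selects} at most $\Delta$ of its edges.
\begin{itemize}
\item If $m\le n^{2-\eps}$, it selects its edges to neighbors whose degree is at least its own. There are at most $\sqrt{2|E|}\le\Delta$ of them, and every edge is selected by an endpoint.
\item Otherwise, it selects its $\Delta$ lightest edges. In this case we add to $A'$ a set that, for each node $x$ of degree more than $\Delta$, contains $x$ or the other endpoint of an edge selected by $x$. Since $\Delta\ge n^{3/4}$, Lemma~\ref{lem:hit} gives such a set of size $O(\sqrt n)$.
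\end{itemize}
Let $\vec Y$ be the matrix whose row $x$ lists the edges selected by $x$, and let $Y$ be its symmetrization. Let $X'$ consist of the selected edges and the ball edges. Both $Y$ and $X'$ have density $O(\Delta)$.

\paragraph{Levels.} Fix an integer constant $t$ with $\eta:=1/(2t)\le\eps/12$. For $3\le i\le t$, let $\kappa_i=\lceil n^{i\eta}\rceil$. By Lemma~\ref{lem:tools}(d), compute the matrix $N_i$ whose row $u$ lists the $\kappa_i$ nearest nodes to $u$ in $2b$-hop distance in $X'$, with these distances. If fewer nodes are reachable, the row lists them all.

By Lemma~\ref{lem:hit} with $\theta=\eta$, find a set $A_i$ of size $O(n^{1-(i-1)\eta})$ that meets every full row. A node $u$ with a full row chooses the nearest node $s\in A_i$ in the row as its \emph{level-$i$ pivot}. It sets $Q_i[s,u]=N_i[u,s]$ and broadcasts this entry. All other entries of $Q_i$ are infinite.

\paragraph{Products.} We compute the following matrices by Lemma~\ref{lem:tools}(c), multiplying from left to right.
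\begin{enumerate}
\item The matrix $Z_t$ of $4b$-hop distances in $X'$ from $A_t$. In each multiplication, the product of the densities is $O(|A_t|^2\Delta)\subseteq O(n^{2+2\eta-\eps/2})$.
\item For $3\le i<t$, the matrix $Z_i=Q_i\star N_{i+1}\star Y\star N_{i+1}^\top$. The first product has density at most $\kappa_{i+1}$, and the later ones have finite entries only in the rows of $A_i$. So the three products of densities are at most $\kappa_{i+1}^2$,
\[
O(\kappa_{i+1}\Delta|A_i|)\subseteq O(n^{2+2\eta-\eps/2}),
\qquad\text{and}\qquad
|A_i|^2\kappa_{i+1}\in O(n^{2+(3-i)\eta}).
\]
\item The matrix $Z=N_3\star\vec Y\star N_3^\top$. The first product has density at most $\kappa_3\Delta$. Both products of densities are $O(\kappa_3^2\Delta n)\subseteq O(n^{2+6\eta-\eps/2})$.
\end{enumerate}
All these bounds are $O(n^2)$.

The output $\delta(u,v)$ is the minimum of $\delta_1(u,v)$, $Z[u,v]$, the values $Q_i[s,u]+Z_i[s,v]$ where $s$ is the level-$i$ pivot of $u$, and the same quantities with $u$ and $v$ exchanged. After transposing $Z_i$, node $v$ can evaluate $Q_i[s,u]+Z_i[s,v]$ and send it to $u$. We set $\delta(u,u)=0$.

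\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:explore} takes $O(\tau(G))$ rounds, and everything else takes $O(1)$ rounds. Each estimate is the length of a walk on sound edges, so $\delta\ge d$.

Fix a shortest path $P$ between distinct nodes $u$ and $v$, and write $d=d(u,v)$. If $P$ has at least $b$ segments in either direction, Lemma~\ref{lem:many} gives $\delta(u,v)\le2d$. Assume otherwise. Then every node of $P$ is reached at its exact distance, both from $u$ and from $v$, by at most $2b$ ball edges and edges of $P$.

Suppose first that an edge $e$ of $P$ is not selected, which happens only if $m>n^{2-\eps}$. An endpoint of $e$ then belongs to $A'$ or has an edge of weight at most $w(e)$ to $A'$. Hence $\delta_1(u,v)\le d+2w(e)$.

Now suppose all edges of $P$ are selected, so the walks above lie in $X'$. Choose an edge $\{x,y\}$ of $P$, with $x$ on the side of $u$, such that $d(u,x)\le d/2$ and $d(y,v)\le d/2$. Call level $i$ \emph{close} if $u$ or $v$ has a level-$i$ pivot at $2b$-hop distance at most $d/2$ in $X'$.

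If level $i$ is not close, then row $u$ of $N_i$ either is not full or contains an entry larger than $d/2$. So it lists $x$, and the same argument applies to $v$ and $y$:
\begin{equation}\label{eq:mid}
N_i[u,x]=d(u,x)\qquad\text{and}\qquad N_i[v,y]=d(v,y).
\end{equation}
If no level is close, then~\eqref{eq:mid} for $i=3$ gives $\min\{Z[u,v],Z[v,u]\}=d$.

Otherwise let $i$ be the highest close level. By symmetry, let $u$ have the pivot $s$ with $Q_i[s,u]\le d/2$. We have
\[
Z_i[s,v]\le Q_i[s,u]+d .
\]
For $i=t$, this follows by concatenating two walks of at most $2b$ edges. For $i<t$, it follows from~\eqref{eq:mid} at level $i+1$. Hence $\delta(u,v)\le2Q_i[s,u]+d\le2d$.
\end{proof}

\subsection{Bounding the Number of Rounds}

\begin{proof}[Proof of Corollary~\ref{cor:rounds}]
A ladder of length $t$ satisfies $2^{t-1}\le j_t\le\log\log n$ and $2^{t-1}-1\le j_t-j_1\le\log W+1$. This gives the last two bounds.

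A scale with at most $n\cdot2^{\log^{1-\eps}n}$ edges can make $j$ dense only if $j>\frac\eps2\log\log n$. A ladder has at most $1+\log(2/\eps)$ such indices, and at most $\sigma$ others.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:const}]
In the first case $\sigma=0$ and $m\le n^{3/2}$.

In the second case, broadcast an $O(\log n)$-spanner, and delete every edge that is heavier than the spanner distance between its endpoints. This preserves all distances. We show that $O(n\log^4n)$ edges remain with high probability, so the first case applies. The argument resembles the sampling lemma of~\cite{KKT}.

Since $U\ge n$, with high probability only $O(n\log^3n)$ edges have weight at most $2\log^3n$. Fix $i$ with $\log^3n\le2^i\le U$, and condition on the set of edges of weight below $2^{i+1}$. Call such an edge \emph{short} if its weight is at most $2^i/\log^3n$. These edges are short independently, each with probability at least $1/(4\log^3n)$.

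Scan them in a fixed order. \emph{Probe} an edge if its endpoints are not yet joined by at most $2\log n$ kept edges, and \emph{keep} a probed edge if it is short. The kept edges have girth more than $2\log n$, so there are $O(n)$ of them. By a Chernoff bound, $O(n\log^3n)$ edges are probed with high probability. The endpoints of an unprobed edge have spanner distance $O(2^i/\log n)<2^i$. So every unprobed edge of scale $i$ is deleted. Summing over the $O(\log n)$ scales proves the bound.
\end{proof}

\section{Discussion}

Constant approximation in $O(1)$ rounds for all weighted graphs remains open. Theorem~\ref{thm:main} confines the difficulty to graphs with long ladders, that is, with many dense scales of weights $2^{L-j}$ in which $j$ at least doubles from one scale to the next. Our algorithm handles these scales one at a time, because the paths found for one of them determine the pieces to be covered for the next. We have no lower bound showing that this is necessary.

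It also remains to obtain the factor $2$ on graphs with $n^{2-o(1)}$ edges. By Theorem~\ref{thm:main}, the only pairs for which we may miss this factor are those where a single edge makes up more than half of the distance.

Finally, it would be interesting to replace the exhaustive search in Claim~\ref{clm:sample} by a deterministic polynomial-time computation, and to implement the covering lemma with near-linear total memory in massively parallel models.

\end{document}
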